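\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Aut}{Aut}

\title{Counting Triangulations by Spin Parity with Shifted Ribbon Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count branched covers of the elliptic orbifold $\PP_{3,3,3}$ by the parity of their theta characteristic. For every odd ramification profile, we prove that the generating function is quasimodular. This is the case left open by Eskin, Okounkov and Pandharipande, who treat parity over the torus, and by Engel, who treats the orbifolds without parity. The proof goes through the $3$-quotient of a shifted shape, in which two runners of the abacus fold into one unshifted shape. Then we show that the even and odd loci in strata of cubic differentials have Masur--Veech volumes that are computable polynomials in $\pi/\sqrt3$.
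\end{abstract}
\maketitle

\section{Introduction}

This paper connects two subjects: the enumeration of tiled surfaces and the combinatorics of shifted shapes. An elliptic orbifold is the quotient of an elliptic curve by a group of rotations of order $1,2,3,4$ or $6$. Its covers are tiled surfaces, and they form the lattice points in strata of differentials of the same order. Using the Bloch--Okounkov theorem \cite{BO}, Eskin and Okounkov showed that covers with fixed ramification have a quasimodular generating function for the orders $1$ and $2$ \cite{EO1,EO2}. Engel \cite{En} extended this to the orders $3$, $4$ and $6$, and deduced that the Masur--Veech volumes of the corresponding strata are polynomials in $\pi$.

These counts add up all the components of a stratum. The main invariant that separates components is the spin parity, which a cover has when all its ramification indices are odd. Only two elliptic orbifolds have no point of even order: the torus and $\PP_{3,3,3}$. Over the torus, Eskin, Okounkov and Pandharipande \cite{EOP} proved that the count by parity is quasimodular, and the resulting volumes are studied in \cite{CMSZ,BPV}. Over $\PP_{3,3,3}$ the covers are cubic differentials, whose strata are also split by parity \cite{CG,AA}. Here, as far as we know, the count by parity has remained open. The closest result is that of Koziarz and Nguyen \cite{KN}, whose method gives the volume up to an undetermined rational factor when no singularity has order divisible by $3$.

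We settle this case for every odd ramification profile (Theorem \ref{thm:main}). It follows that the even and the odd Eulerian triangulations with given singular vertices each have a quasimodular generating function, and that the two volumes lie in $\Q[\pi/\sqrt3]$ and can be computed. Our tool is the theory of shifted ribbon tableaux of Kantarc\i\ O\u{g}uz \cite{KO}, which builds on the quotients of Morris and Yaseen \cite{MY}. There, two conjugate runners of the abacus are folded into one unshifted shape, and ribbon tableaux become fillings of the quotient. We use this twice. The bijection turns the ramification into a polynomial function of the quotient. The folding then makes the weight of a shifted shape factor into two Cauchy determinants.

The reduction to polynomials follows the pattern of \cite{EO2,En}. In those papers the resulting sum is a trace. Ours is instead a matrix element of a vertex operator of the kind studied in \cite{CO}, taken between two boundary states as in the free boundary Schur process \cite{BBNV}. To evaluate it we adapt the residue method of \cite{GM,ObP}. We do not claim that our level $6$ is optimal, and we do not separate hyperelliptic or sporadic components from the others of the same parity.

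The paper is organized as follows. Section 2 collects what we need about Schur functions, Schur's Q-functions and quasimodular forms. In Section 3 we define the counts, state the main theorem and rewrite the counts as sums over shifted shapes. Section 4 passes to the $3$-quotient, and Section 5 factors the weight. In Section 6 we prove that averages with this weight are quasimodular. Section 7 completes the proofs and works out examples.

\section{Preliminaries}

\subsection{Schur Functions}
Let $\Lambda=\Q[p_1,p_2,\ldots]$ be the ring of symmetric functions, with the inner product $(\cdot,\cdot)$ for which the Schur functions are orthonormal \cite{Mac}. We write $F[Z-W]$ for the value of $F$ at $p_k=\sum z_s^k-\sum w_s^k$. A partition $\gamma$ with $m$ diagonal cells has Frobenius coordinates $(i_1,\ldots,i_m\,|\,j_1,\ldots,j_m)$. If $f^{\gamma}$ is its number of standard tableaux, then
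\begin{equation}\label{eq:frob}
\frac{f^\gamma}{|\gamma|!}=\det\left[\frac{1}{i_s!\,j_t!\,(i_s+j_t+1)}\right].
\end{equation}

\begin{lem}\label{lem:coef}
For a symmetric series $F$, the number $(-1)^{j_1+\cdots+j_m}(F,s_\gamma)$ is the coefficient of $\prod_s z_s^{i_s}w_s^{j_s}$ in $\det[1/(z_s-w_t)]_{s,t\le m}\,F[Z-W]$, expanded for $|z_s|>|w_t|$.
\end{lem}
\begin{proof}
With $h(z)=\sum h_nz^n$ we have $\frac{h(z)}{(z-w)h(w)}=\frac1{z-w}+\sum z^i(-w)^js_{(i|j)}$. By Giambelli's formula, the coefficient in question of $\det[1/(z_s-w_t)]\prod_s h(z_s)/h(w_s)$ is $(-1)^{\sum j_s}s_\gamma$. Now pair with $F$.
\end{proof}

The \emph{shifted power sums} are $\bp_k(\gamma)=\sum_s\big((i_s+\frac12)^k-(-j_s-\frac12)^k\big)$. We give $\bp_k$ the weight $k+1$. By \cite{OO}, for a fixed partition $\bar\gamma$ the function
$$s^*_{\bar\gamma}(\gamma)=\frac{f^{\gamma/\bar\gamma}}{|\gamma/\bar\gamma|!}\cdot\frac{|\gamma|!}{f^\gamma},$$
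taken to be $0$ unless $\bar\gamma\subset\gamma$, is a rational polynomial in the $\bp_k$. It has degree $|\bar\gamma|$ when $\deg\bp_k=k$, so its weight is at most $2|\bar\gamma|$.

Let $L$ be the degree operator on $\Lambda$. For $k>0$ put $J_{-k}=p_k$ and $J_k=k\,\partial/\partial p_k$. Set $J(z)=\sum_{n\ne0}J_n(q/z)^n$ and $\partial=z\,d/dz$; the scaling by $q$ does not affect constant terms in $z$. We also write $\bp_k$ for the operator $s_\gamma\mapsto\bp_k(\gamma)s_\gamma$. The boson--fermion correspondence (see \cite{BO,EO2}) gives
\begin{equation}\label{eq:boson}
\sum_{k\ge1}\bp_k\frac{u^k}{k!}=\frac1{2\sinh(u/2)}\,[z^0]\left(:\!\exp\Big(\frac{2\sinh(u\partial/2)}{\partial}J(z)\Big)\!:\,-\,1\right),
\end{equation}
where the colons put each $J_k$ with $k>0$ on the right. So $\bp_k$ is the constant term of a normally ordered polynomial in the $\partial^jJ(z)$. This polynomial has weight at most $k+1$ if $\partial^jJ$ has weight $j+1$.

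\subsection{Schur's Q-Functions}
Define operators on $\Q[p_1,p_3,\ldots]$ by
$$\sum_{n\in\Z}\phi_nz^n=\exp\Big(2\sum_{k\text{ odd}}\frac{p_kz^k}{k}\Big)\exp\Big(-\sum_{k\text{ odd}}z^{-k}\frac{\partial}{\partial p_k}\Big).$$
They satisfy $\phi_m\phi_n+\phi_n\phi_m=2(-1)^n\delta_{m+n,0}$, $\phi_01=1$, and $\phi_n1=0$ for $n<0$. For an integer sequence $\bn$, put $Q_\bn=\phi_{n_1}\phi_{n_2}\cdots1$. When $\bn$ is a strict partition $\lambda$, this is Schur's Q-function \cite{Ji}. We write $Q_\lambda=\sum_\rho2^{\ell(\rho)}z_\rho^{-1}X^\lambda_\rho\,p_\rho$, summed over partitions with odd parts. Then $g^\lambda=X^\lambda_{(1,\ldots,1)}$ counts the standard shifted tableaux of shape $\lambda$.

Let $\ex$ be the specialization $p_1=\frac12$, $p_3=p_5=\cdots=0$, so that $\ex Q_\lambda=g^\lambda/|\lambda|!$.

\begin{lem}\label{lem:schur}
Let $\bn$ have distinct nonzero entries, with every negative entry $-k$ standing to the left of an entry $k$. Deleting these $b$ pairs and sorting leaves a strict partition $\lambda$. Then $Q_\bn=\pm2^bQ_\lambda$, and
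$$\ex Q_\bn=\prod_i\frac1{\Gamma(n_i+1)}\prod_{i<j}\frac{n_i-n_j}{n_i+n_j},$$
where the right side is read as a limit in the negative entries.
\end{lem}
\begin{proof}
For strict partitions this is Schur's formula for $g^\lambda$ \cite[III.8]{Mac}. Both sides change sign when we swap adjacent entries with nonzero sum, so we may move a pair $(-k,k)$ to the right end. There it multiplies $Q_\bn$ by $2(-1)^k$. In the product, its factors with the other entries cancel, and it contributes $\lim_{n\to-k}\frac{n-k}{\Gamma(n+1)\,k!\,(n+k)}=2(-1)^k$.
\end{proof}

We need two polynomiality results of Ivanov \cite{Iv}, see also \cite{EOP}. Let $\bar\alpha$ be a strict partition, and let $\nu$ have odd parts greater than $1$. Put
$$P^*_{\bar\alpha}(\lambda)=\frac{g^{\lambda/\bar\alpha}}{|\lambda/\bar\alpha|!}\cdot\frac{|\lambda|!}{g^\lambda},\qquad \bff_\nu(\lambda)=\frac{|\lambda|!}{z_\rho}\cdot\frac{X^\lambda_\rho}{g^\lambda},\quad\text{where }\rho=\nu\cup1^{|\lambda|-|\nu|}.$$
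These are taken to be $0$ when $\bar\alpha\not\subset\lambda$ and when $|\nu|>|\lambda|$, respectively. Both are rational polynomials in the odd power sums $\sum_i\lambda_i^k$, of degrees $|\bar\alpha|$ and $|\nu|$ in $\lambda$.

\subsection{Quasimodular Forms}\label{sec:qm}
With $q=e^{2\pi i\tau}$, let
$$\Theta(q)=\sum_{m,n\in\Z}q^{m^2+mn+n^2},\qquad\Phi(q)=q^{1/3}\prod_{n\geq1}\frac{(1-q^{3n})^3}{1-q^n},\qquad G(q)=\sum_{k\ge1}\frac{kq^k}{1-q^k},\qquad E_2=1-24G.$$
The functions $\Theta$ and $\Phi$ are modular of weight $1$, for $\Gamma_1(3)$ and $\Gamma(3)$ respectively. The ring of quasimodular forms for $\Gamma_1(6)$ with rational coefficients is
$$R=\Q[\Theta(q),\Theta(q^2),E_2(q)],$$
with generators of weights $1,1,2$. We always allow mixed weight.

Let $\widetilde R$ be the ring of quasimodular forms for $\Gamma_1(3)\cap\Gamma(2)$. This group has index $2$ in $\Gamma_1(6)$, and the other coset contains $\tau\mapsto\tau+1$. So an element of $\widetilde R$ that lies in $\Q[[q]]$ belongs to $R$, with the same weight bound.

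Finally, let $\zeta$ be the meromorphic function on $\mathbb C^\times$ given by
$$\zeta(z)=\frac12+\sum_{k\ge1}\frac{z^k-q^{3k}z^{-k}}{1-q^{3k}}\qquad\text{for }|q|^3<|z|<1,$$
and write $\zeta'=\partial\zeta$. Up to sign, $\zeta$ is the logarithmic derivative of the odd theta function of $\mathbb C^\times/q^{3\Z}$. It has simple poles on $q^{3\Z}$, and satisfies $\zeta(1/z)=-\zeta(z)$ and $\zeta(q^3z)=\zeta(z)+1$. The group $T=\{\pm q^{j/2}:j\in\Z\}$ consists of torsion points of this curve that are fixed by $\Gamma_1(3)\cap\Gamma(2)$. For $x\in T$, the Laurent coefficients of $\zeta(xe^u)$ are therefore Eisenstein series for this group, up to rational constants. The coefficient of $u^j$ lies in $\widetilde R$ and has weight at most $j+1$.

\section{Covers with Spin Parity}

\subsection{The Generating Functions}
Let $f:\Sigma\to\PP^1$ be a cover, possibly disconnected, whose ramification indices are all odd. Its ramification divisor $\mathrm{Ram}$ is then even, and $\mathcal L_f=f^*\mathcal O(-1)(\frac12\mathrm{Ram})$ is a square root of $K_\Sigma$.

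\begin{defn}
The \emph{sign} of $f$ is $\epsilon(f)=(-1)^{h^0(\Sigma,\mathcal L_f)}$. We call $f$ \emph{even} or \emph{odd} accordingly.
\end{defn}

The orbifold $\PP_{3,3,3}$ is $\PP^1$ with points of order $3$ at $0$, $1$ and $\infty$.

\begin{defn}
An \emph{odd profile} $D=(\mu^0,\mu^1,\mu^\infty;\nu^1,\nu^2,\ldots)$ is a finite list of partitions with odd parts, where the $\mu^i$ have no part $3$ and the $\nu^j$ have no part $1$. A cover has profile $D$ if its type is $\mu^i\cup(3,\ldots,3)$ over $i=0,1,\infty$ and $\nu^j\cup(1,\ldots,1)$ over further fixed points, and it is unramified elsewhere. We put
$$H_D(q)=\sum_f\frac{\epsilon(f)}{|\Aut f|}\,q^{\deg(f)/3},$$
summed over all covers with profile $D$, and write $H_D^\circ$ for the sum over the connected ones.
\end{defn}

The profile in which all partitions are empty is denoted $\varnothing$. Our main result is the following.

\begin{thm}\label{thm:main}
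For every odd profile $D\neq\varnothing$, the series $H^\circ_D$ lies in $R[\Phi]$ and has weight at most $\frac23\sum_i|\mu^i|+2\sum_j|\nu^j|$. In particular, it is quasimodular for $\Gamma(3)\cap\Gamma_0(2)$. If one of the $\mu^i$ is empty, then $H_D^\circ\in R$. For the empty profile, $H_\varnothing=\prod_{n\ge1}(1-q^n)^{1/3}$.
\end{thm}

Engel \cite[Theorem 1.1]{En} proved that the same count without signs is quasimodular for $\Gamma(3)$. So the even covers and the odd covers each have a quasimodular generating function.

\subsection{Triangulations and Volumes}
An \emph{Eulerian triangulation} is a triangulation of a closed connected oriented surface with a proper black and white coloring of its faces. Loops and multiple edges are allowed. Let $\mu\ne\varnothing$ have odd parts different from $3$, with $|\mu|=3n$. Consider the Eulerian triangulations whose vertices of valence other than $6$ have valences $2\mu_1,2\mu_2,\ldots$. Those with $m$ black faces are the connected covers of degree $3m$ with profile $(\mu,\varnothing,\varnothing)$. The vertices lie over $0$, and the centers of the black and white faces lie over $1$ and $\infty$.

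Such a surface carries the cubic differential $\xi=f^*\big(dz^3/z^2(z-1)^2\big)$, whose singularities have the even orders $\mu_i-3$. Since $\operatorname{div}\xi=3\,\mathrm{Ram}-2f^*(0+1+\infty)$, we have $\mathcal L_f=\mathcal O(\frac12\operatorname{div}\xi)\otimes K_\Sigma^{-1}$. The parity of this bundle is defined and locally constant on the whole stratum of cubic differentials with these orders.

We call $\xi$ \emph{primitive} if it is not the cube of an abelian differential. The primitive locus has dimension $n$. Let $N^+_\mu(m)$ and $N^-_\mu(m)$ count the primitive even and odd triangulations with $m$ black faces, each weighted by $1/|\Aut|$. In the normalization by tilings, the Masur--Veech volumes of the even and odd loci are
$$\mathrm{vol}^\pm(\mu)=\lim_{M\to\infty}M^{-n}\sum_{m\le M}N_\mu^\pm(m).$$
These limits exist and are finite by Nguyen's theorem \cite{Ng}, see also \cite{KN}.

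\begin{cor}\label{cor:vol}
The series $\sum_mN^\pm_\mu(m)q^m$ lie in $R$, and the same holds without the primitivity condition. The volumes $\mathrm{vol}^\pm(\mu)$ lie in $\Q[\pi/\sqrt3]$ and are effectively computable.
\end{cor}

In genus at least two, the two loci are connected once the hyperelliptic components are removed, apart from an explicit list of exceptions \cite{AA}. For a typical stratum of this kind, the corollary therefore describes each connected component.

\subsection{A Sum over Shifted Shapes}
We use the genus zero case of Gunningham's formula \cite{Gu}, which goes back to \cite{EOP}. The signed and weighted number of degree $d$ covers of $\PP^1$ with odd types $\rho^1,\rho^2,\ldots$ over given points is
\begin{equation}\label{eq:gun}
2^{\,d+\frac12\sum_i(\ell(\rho^i)-d)}\sum_{\lambda}2^{-\ell(\lambda)}\Big(\frac{g^\lambda}{d!}\Big)^2\prod_i\frac{d!\,X^\lambda_{\rho^i}}{z_{\rho^i}\,g^\lambda},
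\end{equation}
where $\lambda$ runs over the strict partitions of $d$.

Let $\nabla=\frac32\,\partial/\partial p_3$. For $\mu$ without a part $3$, let $Q_\bn[\mu]$ be the coefficient of $p_\mu$ in $e^\nabla Q_\bn$. Clearly $H_D=0$ unless the three sizes $|\mu^i|$ agree modulo $3$, so we assume that they do.

\begin{prop}\label{prop:sum}
Put $M=\frac13\sum_i|\mu^i|$ and $l=\sum_i\ell(\mu^i)$. Then
$$H_D=K_D\sum_{\lambda\text{ strict}}\frac{q^{|\lambda|/3}}{2^{\ell(\lambda)}3^{|\lambda|}}\cdot\frac{Q_\lambda[\mu^0]\,Q_\lambda[\mu^1]\,Q_\lambda[\mu^\infty]}{\ex Q_\lambda}\prod_j\bff_{\nu^j}(\lambda),$$
where $K_D=3^M2^{-(M+l)/2}\prod_j2^{(\ell(\nu^j)-|\nu^j|)/2}$ is a rational number.
\end{prop}
\begin{proof}
The operator $e^\nabla$ replaces $p_3$ by $p_3+\frac32$. So for $\rho=\mu\cup3^k$ we have $X_\rho^\lambda/z_\rho=2^{-\ell(\mu)}3^{-k}Q_\lambda[\mu]$. The three orbifold points have $d-M$ parts equal to $3$ in total. Substituting in \eqref{eq:gun} gives the formula. All parts are odd, so the exponents in $K_D$ are integers.
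\end{proof}

\section{Quotients of Shifted Shapes}

On the $3$-abacus of a strict partition $\lambda$, the runners $1$ and $2$ are conjugate. Following \cite{MY,KO}, we fold them into one runner that is infinite in both directions:
$$S(\lambda)=\{k\in\lambda:k\equiv1\bmod3\}\ \cup\ \{-k: k>0,\ k\notin\lambda,\ k\equiv2\bmod3\}\subset1+3\Z.$$
Let $c$ be the number of parts congruent to $1$ minus the number congruent to $2$. Sliding all beads down turns $S(\lambda)$ into $\{k\in 1+3\Z: k\le3c-2\}$. This is the runner of the \emph{$3$-core} $\kappa_c$, which is $(3c-2,\ldots,4,1)$ for $c\ge0$ and $(3|c|-1,\ldots,5,2)$ for $c<0$. Its size is $|\kappa_c|=c(3c-1)/2$.

\begin{defn}
Let $x_1>\cdots>x_m$ be the beads of $S(\lambda)$ above $3c-2$, and let $-y_1<\cdots<-y_m$ be its gaps weakly below $3c-2$. Let $a_1>\cdots>a_r$ be the parts of $\lambda$ divisible by $3$. Write
$$x_s=3(i_s+c)+1,\qquad y_s=3(j_s-c)+2,\qquad a_t=3\alpha_t.$$
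The \emph{$3$-quotient} of $\lambda$ consists of the unshifted shape $\gamma=(i_1,\ldots,i_m\,|\,j_1,\ldots,j_m)$ and the shifted shape $\alpha=(\alpha_1,\ldots,\alpha_r)$.
\end{defn}

Up to transposition, $\gamma$ is the folded shape of \cite{KO}, and $c$ locates its special diagonal. The map $\lambda\mapsto(c,\gamma,\alpha)$ is a bijection onto all such triples, and $|\lambda|=|\kappa_c|+3|\gamma|+3|\alpha|$. We attach to $\lambda$ the sequence and the function
$$\bn=(x_1,y_1,\ldots,x_m,y_m,\kappa_c,a_1,\ldots,a_r),\qquad\widehat Q_{c,\gamma,\alpha}=\Big(\frac{(-1)^c}2\Big)^mQ_\bn.$$
A negative entry of $\bn$ is the negative of a part of $\kappa_c$. So Lemma \ref{lem:schur} applies to $\bn$ and returns $\lambda$.

\medskip
\noindent\textbf{Example:} For $\lambda=(10,6,5,4,3)$ we have $c=1$ and $\bn=(10,5,4,-1,1,6,3)$. The quotient is $\gamma=(2,0\,|\,2,0)=(3,2,1)$ together with $\alpha=(2,1)$.
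\medskip

The operator $\nabla$ removes shifted $3$-ribbons, with signs and powers of $2$. By \cite{KO}, removing a ribbon amounts to removing a cell of the quotient. The next proposition is that correspondence with the coefficients included, and it says that our normalization makes them all equal to $1$.

\begin{prop}\label{prop:ribbon}
We have $\nabla\widehat Q_{c,\gamma,\alpha}=\sum_{\gamma^-}\widehat Q_{c,\gamma^-,\alpha}+\sum_{\alpha^-}\widehat Q_{c,\gamma,\alpha^-}$, where $\gamma^-$ and $\alpha^-$ run over the shapes obtained by removing one corner.
\end{prop}
\begin{proof}
Since $[\nabla,\phi_n]=\phi_{n-3}$, the function $\nabla Q_\bn$ is a sum over the ways to lower one entry of $\bn$ by $3$. Let $v=Q_{(\kappa_c,a_1,\ldots,a_r)}$. Both $\phi_{3c-2}$ and $\phi_{-3c-1}$ kill $v$, because each index is either a part of $\kappa_c$ or a negative number with no partner in $v$. The operators $\phi_{x_s}$ and $\phi_{y_t}$ anticommute, as $x_s+y_t=3(i_s+j_t+1)$. They still do after one index is lowered, unless $i_s=j_t=0$. There are four cases.
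\begin{itemize}
\item We lower an $x_s$ with $i_s>0$, a $y_s$ with $j_s>0$, or an $a_t$. Either an entry repeats and we get $0$, or we remove an off-diagonal corner of $\gamma$ or a corner of $\alpha$. For $a_r=3$ we use $\phi_01=1$.
\item We lower a part of $\kappa_c$. This gives a repeated entry or a negative entry with no partner, so we get $0$.
\item We lower $y_m$ when $j_m=0$. This gives $\phi_{-3c-1}v=0$.
\item We lower $x_m$ when $i_m=0$. The vector $\phi_{3c-2}\phi_{y_m}v$ is $0$ if $j_m>0$, and is $2(-1)^cv$ if $j_m=0$. The latter happens exactly when the last diagonal cell of $\gamma$ is a corner, and the factor is absorbed by the normalization. \qedhere
\end{itemize}
\end{proof}

Let $\delta=(\alpha_1,\ldots,\alpha_r\,|\,\alpha_1-1,\ldots,\alpha_r-1)$ be the double of $\alpha$. Let $\mathcal A$ be the algebra of rational polynomials in the $\bp_k(\gamma)$ and $\bp_k(\delta)$, filtered by weight. For $k$ odd, the following two functions lie in $\mathcal A$ and have weight at most $k+1$:
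\begin{itemize}
\item $\sum_t\alpha_t^k$, because $\sum_j\bp_j(\delta)u^j/j!=2e^{u/2}\sum_t\sinh(u\alpha_t)$.
\item $\sum_i\lambda_i^k$ for fixed $c$. It equals the same power sum of $\bn$, and $x_s^k+y_s^k=\varphi(i_s+\frac12)-\varphi(-j_s-\frac12)$ with $\varphi(u)=(3u+3c-\frac12)^k$.
\end{itemize}
So $P^*_{\bar\alpha}(\alpha)$ and $\bff_\nu(\lambda)$ lie in $\mathcal A$, with weights at most $2|\bar\alpha|$ and $2|\nu|$.

\begin{defn}
For a partition $\mu$ with odd parts different from $3$, put
$$F_{\mu,c}(\gamma,\alpha)=\sum_{|\kappa_c|+3|\bar\gamma|+3|\bar\alpha|=|\mu|}s^*_{\bar\gamma}(\gamma)\,P^*_{\bar\alpha}(\alpha)\,[p_\mu]\widehat Q_{c,\bar\gamma,\bar\alpha}.$$
Define the \emph{weight} of the triple $(c,\gamma,\alpha)$ by
$$W_c(\gamma,\alpha)=\frac{(-1)^{cm}\,2^{m-r-|c|}}{3^{|\lambda|}\ex Q_\bn}\left(\frac{f^\gamma}{|\gamma|!}\cdot\frac{g^\alpha}{|\alpha|!}\right)^3,\qquad\text{and put}\qquad w_c=W_c(\varnothing,\varnothing).$$
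\end{defn}

Thus $F_{\mu,c}\in\mathcal A$ has weight at most $\frac23(|\mu|-|\kappa_c|)$, and it vanishes if $|\kappa_c|>|\mu|$.

\begin{cor}\label{cor:quot}
We have
$$H_D=K_D\sum_{c\in\Z}q^{|\kappa_c|/3}\sum_{\gamma,\alpha}q^{|\gamma|+|\alpha|}\,W_c(\gamma,\alpha)\,F_{\mu^0,c}F_{\mu^1,c}F_{\mu^\infty,c}\prod_j\bff_{\nu^j}(\lambda).$$
\end{cor}
\begin{proof}
Iterating Proposition \ref{prop:ribbon} counts standard fillings of the skew quotient, so
$$e^\nabla\widehat Q_{c,\gamma,\alpha}=\sum_{\bar\gamma,\bar\alpha}\frac{f^{\gamma/\bar\gamma}}{|\gamma/\bar\gamma|!}\,\frac{g^{\alpha/\bar\alpha}}{|\alpha/\bar\alpha|!}\,\widehat Q_{c,\bar\gamma,\bar\alpha}.$$
Hence $Q_\bn[\mu]=(2(-1)^c)^m\,\frac{f^\gamma g^\alpha}{|\gamma|!\,|\alpha|!}\,F_{\mu,c}$. If $\bn$ has $b$ negative entries, then $Q_\bn=\pm2^bQ_\lambda$ and $\ell(\lambda)=2m+|c|+r-2b$. We may therefore replace $Q_\lambda$ by $Q_\bn$ in Proposition \ref{prop:sum}, provided we replace $\ell(\lambda)$ by $2m+|c|+r$.
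\end{proof}

\section{Factoring the Weight}

Fix $c$, and put $\theta=\frac13+c$ and $\sigma=\frac13-2c$, so that $\sigma+2\theta=1$. Let $\chi_k$ be $1$ for even $k$ and $0$ for odd $k$. We introduce two symmetric series and an operator:
\begin{align*}
B&=\prod_{s<t}(1-z_sz_t)\prod_s(1-z_s)^{1+\sigma}=\exp\sum_{k\geq 1}\frac{(\chi_k-1-\sigma)p_k-p_k^2/2}{k},\\
C&=\prod_{s\le t}(1-z_sz_t)=\exp\sum_{k\geq 1}\frac{-\chi_kp_k-p_k^2/2}k,\qquad V=\exp\Big(\theta\sum_{k\geq 1}\frac{J_{-k}}k\Big)\exp\Big(-\theta\sum_{k\geq 1}\frac{J_k}k\Big).
\end{align*}
Littlewood's identity \cite[I.5, Example 9]{Mac} says that $C=\sum_\alpha(-1)^{|\alpha|}s_\delta$, summed over all strict partitions $\alpha$.

\begin{thm}\label{thm:factor}
For all $\gamma$ and $\alpha$, we have $W_c(\gamma,\alpha)=w_c\,(B,s_\gamma)\,(s_\gamma,Vs_\delta)\,(s_\delta,C)$.
\end{thm}

To prove this we write both sides as products of the same two determinants. Put $b_\theta(i,j)=(1-\theta)_i(1+\theta)_j/(i!\,j!)$, with rising factorials. Let $\mathcal K=\det[1/(u+v)]$ be the Cauchy determinant with rows $u=x_1,\ldots,x_m,-a_1,\ldots,-a_r$ and columns $v=y_1,\ldots,y_m,-a_1,\ldots,-a_r$. Define
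$$\mathrm{I}=\det\Big[\frac{2y_t}{x_s^2-y_t^2}\Big]\prod_s3\sigma\, b_\sigma(i_s,j_s),\qquad\mathrm{II}=\mathcal K\prod_s3\theta\, b_\theta(j_s,i_s)\prod_t3\theta\, b_\theta(\alpha_t,\alpha_t-1).$$

\begin{lem}\label{lem:two}
We have $W_c(\gamma,\alpha)=(-1)^rw_c\cdot\mathrm I\cdot\mathrm{II}$.
\end{lem}
\begin{proof}
Write $\Delta(x)=\prod_{s<t}(x_s-x_t)$. By \eqref{eq:frob} and Lemma \ref{lem:schur},
$$\frac{f^\gamma}{|\gamma|!}=\frac{3^m\Delta(x)\Delta(y)}{\prod_{s,t}(x_s+y_t)\prod_s i_s!\,j_s!},\qquad\frac{g^\alpha}{|\alpha|!}=\frac1{\prod_t\alpha_t!}\prod_{s<t}\frac{a_s-a_t}{a_s+a_t}.$$
We expand $\ex Q_{\kappa_c}/\ex Q_\bn$ by Lemma \ref{lem:schur} as well. Each $x_s$ or $y_s$ contributes its own factorial and its factors with the core, namely
$$U(n)=\Gamma(n+1)\prod_{k\in\kappa_c}\frac{n+k}{n-k}=\frac{3^{n+1/2}}{2\pi}\,\Gamma\Big(\frac{n+1}3+c\Big)\Gamma\Big(\frac{n+2}3-c\Big)\Gamma\Big(\frac n3+1\Big).$$
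The second equality is the triplication formula, and it holds for both signs of $c$. Each $a_t$ stands to the right of the core and contributes $(-1)^cU(a_t)$. The reflection formula gives $\Gamma(1-\sigma)\Gamma(1+\sigma)=2\pi\sigma/\sqrt3$ and $\Gamma(1-\theta)\Gamma(1+\theta)=(-1)^c2\pi\theta/\sqrt3$. Dropping subscripts, we obtain
$$\frac{(-1)^c\,U(x)U(y)}{3^{x+y}(i!\,j!)^3}=\frac y3\,\sigma\theta\,b_\sigma(i,j)\,b_\theta(j,i),\qquad\frac{(-1)^c\,U(a)}{3^a\,\alpha!^3}=\frac{3\theta}a\,b_\theta(\alpha,\alpha-1).$$
Since $|\lambda|-|\kappa_c|=\sum(x_s+y_s)+\sum a_t$, it follows that
$$\frac{W_c(\gamma,\alpha)}{w_c}=\Pi\cdot\prod_s2y_s\cdot3\sigma\,b_\sigma(i_s,j_s)\cdot3\theta\,b_\theta(j_s,i_s)\ \prod_t\frac{3\theta\,b_\theta(\alpha_t,\alpha_t-1)}{2a_t}.$$
Here $\Pi$ collects the factors that involve two of the $x_s,y_s,a_t$:
$$\Pi=(-1)^{\binom m2}\frac{\Delta(x)^2\Delta(y)^2\prod_{s<t}(x_s+x_t)(y_s+y_t)}{\prod_{s,t}(x_s+y_t)^2(x_s-y_t)}\prod_{s,t}\frac{(x_s+a_t)(y_s+a_t)}{(x_s-a_t)(y_s-a_t)}\prod_{s<t}\Big(\frac{a_s-a_t}{a_s+a_t}\Big)^2.$$
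Two uses of Cauchy's determinant show that $\Pi=\det[1/(x_s^2-y_t^2)]\cdot\mathcal K\cdot\prod_t(-2a_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Put $\Omega_\theta(z,w)=(1-z)^\theta(1-w)^{-\theta}$. Applying $z\partial_z+w\partial_w+1$ to $\Omega_\theta/(z-w)$ gives $-\theta\,\Omega_\theta/((1-z)(1-w))$. Applying $z\partial_z-w\partial_w-\theta$ to $\Omega_\theta/(1-zw)$ gives the same function. So for $i,j\ge0$ and any nonintegral $\theta$,
\begin{equation}\label{eq:coefs}
[z^iw^j]\frac{\Omega_\theta(z,w)}{z-w}=\frac{-\theta\,b_\theta(i,j)}{i+j+1},\qquad[z^iw^j]\frac{\Omega_\theta(z,w)}{1-zw}=\frac{-\theta\,b_\theta(i,j)}{i-j-\theta}.
\end{equation}

\smallskip\noindent\textbf{Claim 1:} $(-1)^{\sum j_s}(B,s_\gamma)=\mathrm I$.

We have
$$B[Z-W]=\frac{\prod_{s<t}(1-z_sz_t)(1-w_sw_t)}{\prod_{s,t}(1-z_sw_t)}\prod_s(1-w_s^2)\,\Omega_{1+\sigma}(z_s,w_s).$$
Cauchy's determinant in the variables $z_s+1/z_s$ and $w_t+1/w_t$ shows that $\det[1/(z_s-w_t)]\,B[Z-W]$ is the determinant with entries
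$$\frac{(1-w_t^2)\,\Omega_{1+\sigma}(z_s,w_t)}{(z_s-w_t)(1-z_sw_t)}=\Omega_\sigma(z_s,w_t)\Big(\frac1{z_s-w_t}-\frac1{1-z_sw_t}\Big).$$
Each variable occurs in one row or one column, so we may take coefficients entry by entry. As $x_s-y_t=3(i_s-j_t-\sigma)$, formula \eqref{eq:coefs} turns this entry into $3\sigma\,b_\sigma(i_s,j_t)\big(\frac1{x_s-y_t}-\frac1{x_s+y_t}\big)$. The claim follows from Lemma \ref{lem:coef}.

\smallskip\noindent\textbf{Claim 2:} $(-1)^{\sum j_s+\sum(\alpha_t-1)}(s_\gamma,Vs_\delta)=\mathrm{II}$.

The matrix entries of $V$ have the generating function $\exp\sum_k(p_k[X]p_k[Y]+\theta p_k[X]-\theta p_k[Y])/k$. We apply Lemma \ref{lem:coef} in both alphabets, with $X=Z-W$ and $Y=Z'-W'$. After multiplying by $\det[1/(z_s-w_t)]\det[1/(z'_t-w'_s)]$, the generating function becomes
$$\det\begin{pmatrix}\dfrac{\Omega_{-\theta}(z_s,w_t)}{z_s-w_t}&\dfrac{\Omega_\theta(z'_t,z_s)}{1-z_sz'_t}\\[3mm]-\dfrac{\Omega_\theta(w_t,w'_s)}{1-w'_sw_t}&\dfrac{\Omega_\theta(z'_t,w'_s)}{z'_t-w'_s}\end{pmatrix}.$$
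This is Cauchy's determinant for the rows $(z_s,1/w'_s)$ and the columns $(w_t,1/z'_t)$, rescaled. We take the coefficients of $z_s^{i_s}$, $w_t^{j_t}$, $(z'_t)^{\alpha_t}$ and $(w'_s)^{\alpha_s-1}$. By \eqref{eq:coefs}, the four blocks become $3\theta$ times
$$\frac{b_\theta(j_t,i_s)}{x_s+y_t},\qquad\frac{b_\theta(\alpha_t,i_s)}{x_s-a_t},\qquad\frac{b_\theta(j_t,\alpha_s-1)}{y_t-a_s},\qquad\frac{b_\theta(\alpha_t,\alpha_s-1)}{-a_s-a_t}.$$
Each numerator is a row factor times a column factor, and what remains is $\mathcal K$.

\smallskip
The theorem follows from the two claims and Lemma \ref{lem:two}, since $r+\sum(\alpha_t-1)=|\alpha|$.
\end{proof}

\section{Averages over the Quotient}

\begin{defn}
For $F\in\mathcal A$, put
$$Z_c=\sum_{\gamma,\alpha}\frac{W_c(\gamma,\alpha)}{w_c}q^{|\gamma|+|\alpha|},\qquad\langle F\rangle_c=\frac1{Z_c}\sum_{\gamma,\alpha}\frac{W_c(\gamma,\alpha)}{w_c}F(\gamma,\alpha)\,q^{|\gamma|+|\alpha|}.$$
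\end{defn}

By Theorem \ref{thm:factor}, $Z_c=(q^LB,Vq^{L/2}C)$. Throughout this section, $t$ stands for $q^k$.

\begin{prop}\label{prop:Z}
We have $q^{|\kappa_c|/3}Z_c=\Phi(q)^{|\kappa_c|}\prod_{n\ge1}(1-q^n)^{1/3}$.
\end{prop}
\begin{proof}
The inner product factors over the variables $p=p_k$, and for each of them Mehler's formula reads
$$\big(e^{(up-\xi p^2/2)/k},\,e^{(vp-\eta p^2/2)/k}\big)=(1-\xi\eta)^{-1/2}\exp\frac{2uv-\eta u^2-\xi v^2}{2k(1-\xi\eta)}.$$
The factor of $q^LB$ has $\xi=t^2$ and $u=t(\chi_k-2+2\theta)$. The factor of $Vq^{L/2}C$ has $\eta=t$ and $v=\theta(1+t)-\chi_kt^{1/2}$, and it carries the extra constant $\exp\big((\chi_k\theta t^{1/2}-\theta^2t/2)/k\big)$. So the $k$th factor of $Z_c$ is $(1-t^3)^{-1/2}$ times the exponential of
$$\frac{(3\theta^2-4\theta)(t+t^2)-(6\theta^2-8\theta+4)t^3}{2k(1-t^3)}+\chi_k\frac{\theta(t^{1/2}+t)+(1-2\theta)t^{3/2}}{k(1-t^{3/2})}.$$
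We sum over $k$, replacing $k$ by $2k$ in the second term. With $\omega=\frac32\theta(\theta-1)=|\kappa_c|-\frac13$, we get
$$\log Z_c=\sum_{k\geq 1}\frac{\omega(t+t^2)-(1+2\omega)t^3}{k(1-t^3)}.$$
This says that $Z_c=\prod_n(1-q^n)^{-\omega}(1-q^{3n})^{1+3\omega}$.
\end{proof}

For a polynomial $Y$ in the operators $J_n$, put $\EE(Y)=Z_c^{-1}(q^LB,VYq^{L/2}C)$. We write $\EE(Y_1;Y_2)$ for $\EE(Y_1Y_2)-\EE(Y_1)\EE(Y_2)$.

\begin{lem}\label{lem:wick}
The functional $\EE$ satisfies Wick's formula. That is, its value on a product of $J_n$'s is a sum over partial matchings, with a mean for each unmatched factor and a covariance for each pair. Moreover,
\begin{align*}
\EE(J(z))&=A(z):=\zeta(z^2)-(1+\sigma)\zeta(z)-\theta\zeta(z/q)-\theta\zeta(qz)+\tfrac12,\\
\EE(J(z);J(w))&=\zeta'(w/z)-\zeta'(zw),
\end{align*}
where each $\zeta$ stands for its defining series.
\end{lem}
\begin{proof}
Differentiating the exponentials $B$ and $C$ gives
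$$J_kq^{L/2}C=-(tJ_{-k}+\chi_kt^{1/2})\,q^{L/2}C,\qquad J_kq^LB=\big(t(\chi_k-1-\sigma)-t^2J_{-k}\big)\,q^LB.$$
The operators $J_k$ and $J_{-k}$ are adjoint, and $J_nV=V(J_n+\theta)$ for all $n\neq 0$. Hence $\EE(Y\rho_k)=\EE(\rho_k'Y)=0$ for all $Y$, where
$$\rho_k=J_k+tJ_{-k}+\chi_kt^{1/2},\qquad\rho'_k=J_{-k}+\theta+t^2(J_k+\theta)-t(\chi_k-1-\sigma).$$
As $1-t^3$ is invertible, $J_{\pm k}$ is a linear combination of $\rho_k$, $\rho'_k$ and $1$. Substituting this for the leftmost factor of a product and commuting $\rho_k$ to the right gives Wick's recursion. Taking $Y=1$, we find
\begin{align*}
(1-t^3)\,\EE(J_{-k})&=\chi_k(t+t^{5/2})-(1+\sigma)t-\theta(1+t^2),\\
(1-t^3)\,\EE(J_k)&=-\chi_k(t^{1/2}+t^2)+(1+\sigma)t^2+\theta(t+t^3).
\end{align*}
Taking $Y=J_{\pm k}$ and using $[J_k,J_{-k}]=k$, we find that the covariances of $(J_k,J_{-k})$, $(J_{-k},J_k)$, $(J_k,J_k)$ and $(J_{-k},J_{-k})$ are $k/(1-t^3)$ times $1$, $t^3$, $-t$ and $-t^2$ respectively. All other covariances vanish. Summing over $k$ gives the two formulas.
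\end{proof}

Next we need to integrate products of such functions. Let $\mathcal R_n$ be the $\widetilde R$-algebra generated by the derivatives $\partial^j\zeta$ evaluated at $xz_i$ for $x\in T$, at $z_i^2$, and at $z_iz_{i'}^{\pm1}$ for $i\ne i'$, where $i,i'\le n$. Such a generator has weight $j+1$.

\begin{lem}\label{lem:res}
Let $1,\varepsilon_1,\ldots,\varepsilon_n$ be real numbers that are linearly independent over $\Q$. If $Y\in\mathcal R_n$ has weight at most $d$, then its average over the torus $|z_i|=|q|^{\varepsilon_i}$ is an element of $\widetilde R$ of weight at most $d$.
\end{lem}
\begin{proof}
It suffices to show that averaging over $z=z_n$ gives an element of $\mathcal R_{n-1}$ of weight at most $d$. Every generator differs by an integer multiple of $\zeta(z)$ from an element that is invariant under $z\mapsto q^3z$. So $Y=\sum_jY_j\,\zeta(z)^j$, with $Y_j$ invariant and of weight at most $d-j$.

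Choose rational polynomials $\beta_j$ of degree $j+1$ with $\beta_j(u+1)-\beta_j(u)=u^j$. Then $\widehat Y=\sum_jY_j\,\beta_j(\zeta(z))$ has weight at most $d+1$ and satisfies $\widehat Y(q^3z)-\widehat Y(z)=Y(z)$. The average of $Y$ is therefore minus the sum of the residues of $\widehat Y\,dz/z$ in the annulus $|q|^{\varepsilon_n+3}<|z|<|q|^{\varepsilon_n}$.

The poles lie at points $z_*$ of $T$ or of $q^{3\Z}z_i^{\pm1}$. Which of them fall in the annulus depends only on the $\varepsilon_i$. Expand a generator of weight $d'$ at $z=z_*e^u$. By Section \ref{sec:qm}, the coefficient of $u^j$ lies in $\mathcal R_{n-1}$ and has weight at most $d'+j$. The same then holds for products and sums of generators. So each residue lies in $\mathcal R_{n-1}$ and has weight at most $d$.
\end{proof}

\begin{thm}\label{thm:avg}
If $F\in\mathcal A$ has weight at most $d$, then $\langle F\rangle_c$ lies in $R$ and has weight at most $d$.
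\end{thm}
\begin{proof}
We may take $F=\bp_{k_1}(\gamma)\cdots\bp_{k_l}(\gamma)\,\bp_{k_{l+1}}(\delta)\cdots\bp_{k_n}(\delta)$. By Theorem \ref{thm:factor},
$$Z_c\langle F\rangle_c=\big(q^LB,\ \bp_{k_1}\cdots\bp_{k_l}\,V\,\bp_{k_{l+1}}\cdots\bp_{k_n}\,q^{L/2}C\big).$$
Write $\bp_{k_i}$ as a constant term in $z_i$ by \eqref{eq:boson}. These operators preserve degree, so only finitely many monomials in the operators $J_{\pm k}$ contribute modulo any power of $q$. We may therefore move the first $l$ operators past $V$ one monomial at a time. This adds $\theta$ to each of their modes.

The effect on the mean is to replace the part $-\theta\sum_{k\ge1}(z/q)^k$ of $A(z)$ by $\theta\sum_{k\ge1}(q/z)^k$. The new series is the expansion of $A(z)-\theta$ in $|q|<|z|<1$. By Lemma \ref{lem:wick}, $\langle F\rangle_c$ is thus the constant term of a rational polynomial in the derivatives of the following series:
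\begin{itemize}
\item the means $A(z_i)-\theta$ for $i\le l$, and $A(z_i)$ for $i>l$;
\item the covariances $\zeta'(z_{i'}/z_i)-\zeta'(z_iz_{i'})$ for $i<i'$;
\item the normally ordered covariance $\sum_k\frac{kt^3}{1-t^3}\big((w/z)^k+(z/w)^k\big)-\zeta'(zw)$, with $z=w=z_i$ substituted after differentiating.
\end{itemize}
In the last item, the derivatives of the sum over $k$ are Eisenstein series in $q^3$, up to rational constants. So the polynomial is an element of $\mathcal R_n$ of weight at most $\sum_i(k_i+1)$.

All these series converge absolutely, as multiple series in $q$ and the $z_i$, on any torus $|z_i|=|q|^{\varepsilon_i}$ with
$$0<\varepsilon_1<\cdots<\varepsilon_l<1<\varepsilon_{l+1}<\cdots<\varepsilon_n<\tfrac32.$$
The constant term is the average over this torus. Choosing the $\varepsilon_i$ generically, Lemma \ref{lem:res} shows that $\langle F\rangle_c\in\widetilde R$, with the stated weight. It is a power series in $q$ with rational coefficients, so it lies in $R$.
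\end{proof}

\section{Quasimodularity and Volumes}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $w_0=1$, $F_{\varnothing,0}=1$, and $F_{\varnothing,c}=0$ for $c\neq0$. So Corollary \ref{cor:quot} gives $H_\varnothing=Z_0$, which is the stated product by Proposition \ref{prop:Z}. For a general profile, the same two results give
\begin{equation}\label{eq:final}
\frac{H_D}{H_\varnothing}=K_D\sum_cw_c\,\Phi^{|\kappa_c|}\Big\langle F_{\mu^0,c}F_{\mu^1,c}F_{\mu^\infty,c}\prod_j\bff_{\nu^j}\Big\rangle_c.
\end{equation}
Only the finitely many $c$ with $|\kappa_c|\le\min_i|\mu^i|$ contribute. By Theorem \ref{thm:avg}, each term lies in $R[\Phi]$ and has weight at most $\frac23\sum|\mu^i|+2\sum|\nu^j|-|\kappa_c|$. If some $\mu^i$ is empty, only $c=0$ occurs.

The sign of a cover is the product of the signs of its components. By the exponential formula, $H^\circ_D$ is a rational combination of products $\prod H_{D'}/H_\varnothing$, in which the nonempty profiles $D'$ divide up the parts of $D$. Our weight bound is additive, so the theorem follows.
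\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vol}]
The signed count of all triangulations lies in $R$ by Theorem \ref{thm:main}. The unsigned count lies in $R$ by \cite{En}, since it involves only integer powers of $q$.

The differential $\xi$ fails to be primitive exactly when $f$ lifts to the triple cover $E\to\PP_{3,3,3}$ by an elliptic curve. This requires all parts of $\mu$ to be divisible by $3$. There are then three lifts, each branched over one point of $E$, with type $\mu/3\cup(1,\ldots,1)$. The theta characteristic of $E\to\PP^1$ is trivial, so the parity of a lift is the one used in \cite{EOP}. The unsigned and signed counts of these covers are quasimodular of level one by \cite{EO1} and \cite{EOP}. Subtracting a third of them proves the first assertion.

Now put $q=e^{-h}$ and let $h\to0^+$. Up to exponentially small errors,
$$\Theta(q)=\frac{2\pi}{\sqrt3\,h},\qquad\Theta(q^2)=\frac{\pi}{\sqrt3\,h},\qquad E_2(q)=-\frac{4\pi^2}{h^2}+\frac{12}h.$$
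So $\sum_mN_\mu^\pm(m)e^{-mh}$ is a polynomial in $1/h$ over $\Q[\pi/\sqrt3]$, up to such an error. By partial summation, its coefficient of $h^{-n}$ is $n!\,\mathrm{vol}^\pm(\mu)$. Formula \eqref{eq:final} and the residues of Lemma \ref{lem:res} compute the signed series in finitely many steps, and the other series are computed in the papers just cited.
\end{proof}

We end with three examples. The first two can be checked by elementary geometry.

For $D=((1),(1),(1))$ only $c=1$ occurs, with $K_D=\frac34$, $w_1=\frac16$ and $F_{(1),1}=2$. So $H_D^\circ=\Phi=q^{1/3}(1+q+2q^2+\cdots)$. These covers have genus zero and are all even. They are the self-maps of $\PP_{3,3,3}$ given by the ideals of $\Z[e^{2\pi i/3}]$ of norm prime to $3$, which $\Phi$ indeed counts.

For the other two, put $N=|\gamma|-|\delta|$. Lemma \ref{lem:wick} gives
$$\langle N\rangle_c=\theta\sum_{k\geq 1}\big(\EE(J_k)+\EE(J_{-k})+\theta\big)=3\theta(\theta-1)\sum_{k\geq 1}\frac{q^k-q^{2k}}{1-q^{3k}}=\frac{\theta(\theta-1)}2(\Theta-1).$$
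For $D=((1,1,1),\varnothing,\varnothing)$ we have $K_D=\frac34$ and $F_{(1,1,1),0}=-\frac23N$, so $H_D^\circ=(\Theta-1)/18$. This is the weighted number of triangulated spheres obtained by doubling an equilateral lattice triangle.

For $D=((7),(1),(1))$ the covers have genus one and both parities occur. Again only $c=1$ contributes. Writing $\mathrm{ct}(\gamma)=\frac12\bp_2(\gamma)$ for the sum of the contents of $\gamma$, we have
$$H^\circ_D=\tfrac9{14}\,\Phi\,\big\langle\tfrac12N^2+\tfrac12N-|\gamma|-|\alpha|+\mathrm{ct}(\gamma)\big\rangle_1.$$
The method of Section 6 gives
$$\langle N^2\rangle_1=\langle N\rangle_1^2,\qquad\langle|\gamma|+|\alpha|\rangle_1=\tfrac23G(q)-9G(q^3),\qquad\langle\mathrm{ct}(\gamma)\rangle_1=\tfrac5{81}(\Theta^2-1)-\tfrac56\langle|\gamma|\rangle_1.$$
Using $\Theta^2=1+12G(q)-36G(q^3)$, we arrive at
$$H^\circ_{((7),(1),(1))}=7\,\Phi(q)\,G(q^3)=7q^{10/3}+7q^{13/3}+14q^{16/3}+\cdots.$$
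So the even and odd covers cancel in degree $7$, and the even ones lead by $7$ in degree $10$. Both values agree with a direct summation over shifted shapes in Corollary \ref{cor:quot}.

\end{document}
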